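\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\mO}{\mathcal O}
\newcommand{\mS}{\mathbb S}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\n}{\boldsymbol n}
\newcommand{\er}{\boldsymbol e_r}
\newcommand{\et}{\boldsymbol e_\theta}
\newcommand{\ez}{\boldsymbol e_z}
\newcommand{\bR}{\boldsymbol R}

\title{\normalsize\bf SHARP LIOUVILLE THEOREMS FOR THE STATIONARY NAVIER-STOKES EQUATIONS IN A PIPE WITH THE NAVIER-SLIP BOUNDARY CONDITION}
\author{Claude}
\date{Autonomous unpublished manuscript}

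\begin{document}
\maketitle

\begin{abstract}
We classify stationary Navier-Stokes flows in an infinite circular pipe with the Navier-slip boundary condition. There are three results.

First, under total slip, a smooth solution is a rigid helical motion if its root mean square velocity on $\{|x_3|<Z\}$ is $o(Z^{1/3})$ along a sequence $Z\to\infty$. If the flux is not zero, $o(Z^{1/2})$ suffices. No symmetry, periodicity, gradient bound or smallness of the flux is assumed.

Second, we construct non-helical solutions with exactly these growth rates, for zero flux and for every small nonzero flux respectively. Hence neither exponent can be raised.

Third, if the friction constant lies in $(0,4]$, every bounded axially symmetric solution is the Poiseuille flow, whatever its flux. Together with the first result, this proves a conjecture of Li, Pan and Yang for all friction constants in $[0,4]$.

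\medskip
{\sc Keywords:} stationary Navier-Stokes system, Navier-slip boundary, Liouville theorem, helical flow, Poiseuille flow.

{\sc Mathematics Subject Classification 2020:} 35Q30, 35B53, 76D05.
\end{abstract}

\section{Introduction}

The velocity $u$ and the pressure $p$ of a steady incompressible fluid of unit viscosity obey
\begin{equation}\label{NS}
u\cdot\na u+\na p-\Delta u=0,\qquad \na\cdot u=0 .
\end{equation}
We study this system in the pipe $\D=\Sigma\times\R$, where $\Sigma=\{x_h=(x_1,x_2):|x_h|<1\}$. On the wall we impose

\smallskip\noindent{\bf The Navier-slip boundary condition:}
\begin{equation}\label{BC}
2(\mS u\,\n)_\tau+\al u_\tau=0,\qquad u\cdot\n=0\qquad\text{on }\p\D .
\end{equation}
Here $\mS u=\frac12(\na u+(\na u)^T)$, $\n$ is the outer unit normal, $\tau$ marks the tangential part, and $\al\ge0$ is the friction constant. The case $\al=0$ is called total slip, and $\al=\infty$ stands for the no-slip condition. Smooth always means smooth up to the wall.

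Let $(r,\theta,z)$ be cylindrical coordinates, write $u=u_r\er+u_\theta\et+u_z\ez$, and put
\[
\bR:=r\et=(-x_2,x_1,0),\qquad \D_Z:=\Sigma\times(-Z,Z).
\]
A field is axially symmetric if $u_r,u_\theta,u_z$ do not depend on $\theta$. The flux $\Phi=\int_\Sigma u_z\,dx_h$ of a solution does not depend on $z$. For each $\Phi$ there are explicit solutions. When $\al=0$ they are the \emph{helical solutions}
\begin{equation}\label{hel}
u=a\bR+\frac\Phi\pi\ez,\qquad p=\frac{a^2r^2}2+\text{const},\qquad a\in\R,
\end{equation}
and when $\al>0$ one has the \emph{Poiseuille flow}
\begin{equation}\label{poi}
u=\frac{2\Phi}{(\al+4)\pi}\,(\al+2-\al r^2)\,\ez,\qquad p=-\frac{8\al\Phi}{(\al+4)\pi}\,z+\text{const}.
\end{equation}

Whether other solutions exist is a central point in Leray's problem on flows in domains with cylindrical outlets. For the no-slip condition and small flux, the theory goes back to Amick \cite{Am} and Ladyzhenskaya-Solonnikov \cite{LS}; see also \cite{Ga}. For $\al>0$, small-flux uniqueness was proved by Li-Pan-Yang \cite{LPY2}, and with a threshold independent of $\al$ by Li-Liu-Zhou \cite{LLZ}. The best thresholds we know are due to Li-Wu \cite{LW}: the flow \eqref{poi} is the only solution with
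\begin{equation}\label{LSclass}
\int_{\D_Z}|\na u|^2dx=o(Z^3)
\end{equation}
if $|\Phi|\le2\pi\sqrt{40/7}$ or $|\Phi|<\sqrt2\pi^2(\al+4)/\al$. These results need no symmetry. For large flux and axially symmetric flows, Wang-Xie \cite{WX} obtained uniqueness near \eqref{poi}. For $\al=\infty$, Sha-Wang-Xie \cite{SWX} recently proved uniqueness among bounded axially symmetric flows with $u_z\ge0$. Related results with slip conditions in planar channels and in slabs can be found in \cite{Mu1,SWX2,HWX}.

Total slip in a circular pipe is a degenerate case, because the rotation $\bR$ is tangent to the wall and dissipates no energy. The main theorem of Li-Pan-Yang \cite[Theorem 1.1]{LPY} says that a smooth solution with $\al=0$ is helical in two situations:
\begin{itemize}
\item[(i)] $u$ is axially symmetric, $u\in W^{1,\infty}(\D)$ and $\Phi=0$;
\item[(ii)] $u$ is periodic in $z$.
\end{itemize}
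They conjectured that, for all $\al\in[0,\infty]$ and all $\Phi$, the flows \eqref{hel} and \eqref{poi} are the only smooth axially symmetric solutions in $W^{1,\infty}(\D)$. They also gave a non-helical solution with $\al=0$ which grows exponentially. This leaves the following question:

\smallskip
\emph{How slowly can a non-helical solution grow?}
\smallskip

The answer depends on whether the flux vanishes. Set
\begin{equation}\label{gamma}
\gamma:=\begin{cases}1/3,&\Phi=0,\\ 1/2,&\Phi\ne0.\end{cases}
\end{equation}

\begin{theorem}\label{T1}
Let $u$ be a smooth solution of \eqref{NS}--\eqref{BC} in $\D$ with $\al=0$ and any flux $\Phi\in\R$. If
\begin{equation}\label{growth}
\liminf_{Z\to\infty}\frac1{Z^{1+2\gamma}}\int_{\D_Z}|u|^2dx=0,
\end{equation}
then $u$ is a helical solution \eqref{hel}.
\end{theorem}

\begin{remark}
Condition \eqref{growth} holds if $|u|=o(|z|^\gamma)$ uniformly as $|z|\to\infty$. In particular all bounded solutions are helical, which contains both (i) and (ii). By the Poincar\'e inequality on cross sections, one may also replace $u$ by $\na u$ in \eqref{growth}.
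\end{remark}

Our second result shows that the exponents \eqref{gamma} are optimal, even under axial symmetry.

\begin{theorem}\label{T2}
There is $\Phi_0>0$ with the following property. For every $\Phi$ with $|\Phi|\le\Phi_0$, including $\Phi=0$, problem \eqref{NS}--\eqref{BC} with $\al=0$ has a smooth axially symmetric solution in $\D$ with flux $\Phi$ which is not helical and satisfies
\begin{equation}\label{exbound}
\|u\|_{H^1(\Sigma\times(z,z+1))}\le C(1+|z|)^\gamma\qquad\text{for all }z\in\R .
\end{equation}
\end{theorem}

\begin{remark}
By \eqref{exbound} and Theorem \ref{T1}, the quotient in \eqref{growth} stays between two positive constants as $Z\to\infty$ for these solutions. They also satisfy \eqref{LSclass}. So the classification in the class \eqref{LSclass}, valid for small flux and every $\al>0$, fails at $\al=0$ even when all helical solutions are admitted.
\end{remark}

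For positive friction we remove the restriction on the flux in the axially symmetric class.

\begin{theorem}\label{T3}
Let $0<\al<\infty$, and let $u$ be a bounded smooth axially symmetric solution of \eqref{NS}--\eqref{BC} in $\D$ with any flux $\Phi\in\R$.
\begin{itemize}
\item[\bf I.] The swirl $u_\theta$ vanishes identically.
\item[\bf II.] If $\al\le4$, then $u$ is the Poiseuille flow \eqref{poi}.
\end{itemize}
\end{theorem}

\begin{remark}
Theorems \ref{T1} and \ref{T3} prove the conjecture of \cite{LPY} for $0\le\al\le4$, without its gradient bound. To our knowledge, it had not been proved for all fluxes at any value of $\al$. We do not settle the conjecture for $\al>4$. We also do not prove that the exponent $1/2$ is attained when $|\Phi|>\Phi_0$.
\end{remark}

Let us describe the proofs. Under total slip, the flux $M$ of angular momentum through a cross section is constant. Suppose the swirl is close to $a(z)\bR$ with $a$ slowly varying. The centrifugal pressure then drives an axial flow which carries angular momentum, and formally
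\[
M\approx\frac\Phi2\,a-\Big(\frac\pi2+\frac{\pi}{192}a^2\Big)a' .
\]
Unbounded solutions of this equation grow like $|z|^{1/3}$ if $\Phi=0$ and like $|z|^{1/2}$ if $\Phi\neq0$. This computation only explains \eqref{gamma} and is not used below.

To prove Theorem \ref{T1}, we subtract a different helical solution on each unit slab and express the energy flux through $M$ and the local angular velocity. The constancy of $M$ forces the energy flux to have the same limit at both ends, so nothing is dissipated. For Theorem \ref{T2}, we apply torques at the ends of long finite pipes. We bound the angular velocity by a test field which detects the centrifugal pressure. The slab estimates, and the backward induction which carries bounds from the ends to the middle, follow the method of \cite{LS}.

Theorem \ref{T3} uses the classical equations for $ru_\theta$ and $\omega_\theta/r$, where $\omega_\theta=\p_zu_r-\p_ru_z$, as do \cite{KNSS,LPY,SWX}. For no-slip walls the swirl is removed in \cite{SWX} by the maximum principle. When $\al<2$ the boundary condition has the wrong sign for that argument, and we use an $L^m$ estimate with $m$ near $1$. Then two maximum principles show that the deviation of $\omega_\theta/r$ from its Poiseuille value is at most $\al/4$ times itself in $L^\infty$. The idea of bounding the vorticity through its values on a slip wall appears, for planar flows, in the work of Mucha \cite{Mu1,Mu2}.

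Throughout the paper,
\[
c:=\frac\Phi\pi,\qquad I:=\int_\Sigma r^2dx_h=\frac\pi2,\qquad \mO_k:=\Sigma\times(k,k+1)\quad(k\in\mathbb Z).
\]
We fix $0\le\eta\in C_c^\infty(0,1)$ with $\int\eta=1$ and put $\eta_k(z)=\eta(z-k)$. In the lemmas of Sections \ref{S2} and \ref{S3}, $C$ is an absolute constant and $C_\al$ depends only on $\al$. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S2}, \ref{S3} and \ref{S4}.

\section{Proof of Theorem \ref{T1}}\label{S2}

Section \ref{S21} contains estimates valid for every $\al\in[0,\infty)$. In Section \ref{S22} we study the fluxes of angular momentum and energy, and in Section \ref{S23} we show that $\mS u=0$.

\subsection{Preliminary estimates}\label{S21}

Let $u$ be a smooth solution of \eqref{NS}--\eqref{BC}. For every smooth field $\vp$ with bounded support which is tangent to the wall, integration by parts gives
\begin{equation}\label{weak}
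\int_\D(2\mS u-u\otimes u):\na\vp\,dx+\al\int_{\p\D}u\cdot\vp\,dS=\int_\D p\,\na\cdot\vp\,dx .
\end{equation}
We shall use Korn's second inequality (see \cite{KO}):
\begin{equation}\label{korn}
\|v\|_{H^1(\mO_k)}\le C\big(\|\mS v\|_{L^2(\mO_k)}+\|v\|_{L^2(\mO_k)}\big),\qquad v\in H^1(\mO_k).
\end{equation}
Summing the squares over $k$ gives the same inequality on $\D$. Define
\[
a_k:=\frac1I\int_{\mO_k}u\cdot\bR\,dx,\qquad h_k:=a_k\bR+c\ez,\qquad d_k:=\|\mS u\|_{L^2(\mO_k)} .
\]

\begin{lemma}\label{Lkorn}
A rigid motion tangent to the lateral wall of a slab is a linear combination of $\bR$ and $\ez$. Moreover, $\|u-h_k\|_{H^1(\mO_k)}\le Cd_k$.
\end{lemma}

\begin{proof}
A rigid motion has horizontal part $a(-x_2,x_1)+b+zb'$ and vertical part $b_3-b'\cdot x_h$, with $b,b'\in\R^2$. Tangency forces $b=b'=0$.

The field $u-h_k$ lies in the closed subspace of $H^1(\mO_k)$ of fields which are tangent to the lateral wall and $L^2$-orthogonal to $\bR$ and $\ez$. On this subspace $\|v\|_{H^1}\le C\|\mS v\|_{L^2}$. Otherwise \eqref{korn} and Rellich's theorem would produce a nonzero rigid motion in it. By translation, $C$ does not depend on $k$.
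\end{proof}

The next lemma will be used to eliminate the pressure.

\begin{lemma}\label{LB}
There is a smooth field $B$ with $B_z=0$, $\na\cdot B=u_z-c$, and $B\cdot\n=0$ on the wall, such that on each cross section
\[
\|B\|_{L^2(\Sigma)}+\|\na B\|_{L^2(\Sigma)}\le C\|u-a\bR-c\ez\|_{L^2(\Sigma)}\qquad\text{for all }a\in\R .
\]
Here $\na$ is the full three-dimensional gradient.
\end{lemma}

\begin{proof}
Let $v=u-a\bR-c\ez$. Its component $v_z=u_z-c$ has mean zero on $\Sigma$. For each $z$, let $f$ be the mean-zero solution of $\Delta_hf=v_z$ in $\Sigma$ with $\p_rf=0$ on $\p\Sigma$, and set $B=(\na_hf,0)$. The $H^2$ estimate for the Neumann problem bounds $B$ and $\na_hB$. Next, $\Delta_h\p_zf=-\na_h\cdot v_h$ and $v_h\cdot\n=0$. Testing with $\p_zf$ gives $\|\p_zB\|_{L^2(\Sigma)}\le\|v_h\|_{L^2(\Sigma)}$.
\end{proof}

\begin{lemma}\label{Lcacc}
Let $Z\ge1$ and $N=\int_{\D_{2Z}}|u|^2dx$. Then
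\[
\int_{\D_Z}|\na u|^2dx\le C_\al\big(N+Z^{-4}N^3\big).
\]
\end{lemma}

\begin{proof}
Take $\zeta\in C_c^\infty(-2Z,2Z)$ with $0\le\zeta\le1$, $\zeta=1$ on $[-Z,Z]$ and $|\zeta'|+|\zeta''|\le C/Z$. Then $\chi(z)=\zeta(z)^8$ satisfies $|\chi'|+|\chi''|\le C\zeta^6/Z$. The field
\[
\vp=\chi\,(u-c\ez)-\chi'B
\]
is divergence free and tangent to the wall. Since $\|u-c\ez\|_{L^2(\Sigma)}\le\|u\|_{L^2(\Sigma)}$, Lemma \ref{LB} gives
\[
\|\na\vp-\chi\na u\|_{L^2(\Sigma)}\le CZ^{-1}\zeta^6\|u\|_{L^2(\Sigma)} .
\]
Completing the square, we find $u\cdot\vp\ge-C(c^2+|B|^2)$. The trace inequality on $\Sigma$ and the bound $4\pi Zc^2\le N$ then give $\int_{\p\D}u\cdot\vp\,dS\ge-CN$. Also $\int\chi\,u\otimes u:\na u\,dx=-\frac12\int\chi'u_z|u|^2dx$. Thus \eqref{weak} yields
\[
2\|\zeta^4\mS u\|_{L^2}^2\le C\al N+CZ^{-1}N^{1/2}\big(\|\zeta^4\mS u\|_{L^2}+\|\zeta^6|u|^2\|_{L^2}\big).
\]
Let $X=\|\zeta^4u\|_{H^1(\D)}$. By the H\"older and Sobolev inequalities,
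\[
\|\zeta^6|u|^2\|_{L^2}^2=\int_\D|u|\,|\zeta^4u|^3dx\le CN^{1/2}X^3 .
\]
By Korn's inequality, $X^2\le C(\|\zeta^4\mS u\|_{L^2}^2+N)$. Hence $X^2\le C_\al N+CZ^{-1}N^{3/4}X^{3/2}$, and Young's inequality finishes the proof.
\end{proof}

\subsection{Fluxes of angular momentum and energy}\label{S22}

From here to the end of Section \ref{S3} we take $\al=0$. With $w=u-c\ez$, define
\begin{align*}
M&:=\int_\Sigma\big(u_z\,u\cdot\bR-2(\mS u\,\ez)\cdot\bR\big)dx_h,\\
E(z)&:=\int_\Sigma\Big(\frac12u_z|w|^2+p\,w_z-2(\mS u\,\ez)\cdot w\Big)dx_h .
\end{align*}
From \eqref{NS} and $\mS\bR=0$ we get
\begin{align*}
\na\cdot\big((u\cdot\bR)u+p\bR-2\mS u\,\bR\big)&=0,\\
\na\cdot\Big(\frac12|w|^2u+pw-2\mS u\,w\Big)&=-2|\mS u|^2 .
\end{align*}
Both fields in parentheses are tangent to the wall, by \eqref{BC}. Therefore
\begin{equation}\label{cons}
M\text{ is constant},\qquad E'(z)=-2\int_\Sigma|\mS u|^2dx_h .
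\end{equation}
For the helical solution \eqref{hel} one has $M=cIa$. Put $E_k:=\int\eta_kE\,dz$.

\begin{lemma}\label{Lflux}
For every $k$,
\begin{align}
|M-cIa_k|&\le C(1+|a_k|+d_k)\,d_k,\label{Mest}\\
\Big|E_k-Ma_k+\frac{cI}2a_k^2\Big|&\le C(1+|c|+|a_k|+d_k)\,d_k^2.\label{Eest}
\end{align}
\end{lemma}

\begin{proof}
Write $a=a_k$, $h=h_k$, $v=u-h$ and $q=p-a^2r^2/2$. By Lemma \ref{Lkorn}, the norms of $v$ in $L^2(\mO_k)$, $L^3(\mO_k)$ and $L^4(\mO_k)$ are at most $Cd_k$. Integrate the definition of $M$ over $(k,k+1)$. Since $\int_{\mO_k}v\cdot\bR\,dx=0$, we obtain
\[
M=cIa+\int_{\mO_k}\big(ar^2v_z+v_z\,v\cdot\bR-2(\mS u\,\ez)\cdot\bR\big)dx,
\]
which gives \eqref{Mest}.

Next, $w=v+a\bR$ and $\frac12|w|^2=\frac12|v|^2+a\,u\cdot\bR-\frac12a^2r^2$. Using $u_z-v_z=c$, we arrive at the identity
\begin{equation}\label{Eid}
E(z)-Ma+\frac{cI}2a^2=\int_\Sigma\Big(\frac12u_z|v|^2+q\,v_z-2(\mS u\,\ez)\cdot v\Big)dx_h .
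\end{equation}
Multiply by $\eta_k$ and integrate. The first and third terms on the right contribute at most $C(1+|c|+d_k)d_k^2$. For the second, use \eqref{weak} with $\vp=\eta_kB$ for the two solutions $(u,p)$ and $(h,a^2r^2/2)$, and subtract:
\[
\int_{\mO_k}\eta_k\,q\,v_z\,dx=\int_{\mO_k}\big(2\mS u-h\otimes v-v\otimes h-v\otimes v\big):\na(\eta_kB)\,dx .
\]
Lemma \ref{LB} gives $\|\na(\eta_kB)\|_{L^2}\le Cd_k$. As $|h|\le|a|+|c|$, we get \eqref{Eest}.
\end{proof}

For integers $k\ge0$ set
\[
Y_k:=\int_{\D_k}|\mS u|^2dx,\qquad \delta_k:=Y_{k+1}-Y_k=d_k^2+d_{-k-1}^2,\qquad A_k:=\max\{|a_k|,|a_{-k-1}|\}.
\]
By \eqref{cons}, $E$ is nonincreasing and
\begin{equation}\label{YE}
2Y_k=E(-k)-E(k)\le E_{-k-1}-E_k .
\end{equation}
Together with \eqref{Eest}, this gives
\begin{equation}\label{SV}
Y_k\le|M|A_k+|c|A_k^2+C\big(1+|c|+A_k+\delta_k^{1/2}\big)\delta_k .
\end{equation}

\begin{remark}\label{Rlocal}
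Lemmas \ref{Lkorn}, \ref{LB}, \ref{Lflux} and \eqref{cons}, \eqref{SV} are local. They hold for an $H^1$ solution in a finite pipe $P=\Sigma\times(\ell_-,\ell_+)$ which is smooth in $\overline\Sigma\times(\ell_-,\ell_+)$, whenever the slabs involved lie in $P$.
\end{remark}

\subsection{End of the proof}\label{S23}

Since $1+2\gamma\le2$, condition \eqref{growth} and Lemma \ref{Lcacc} give a sequence of integers $n\to\infty$ along which
\[
Y_{8n}+\sum_{0\le k<8n}A_k^2=o(n^{1+2\gamma}).
\]
Here we used $Ia_k^2\le\int_{\mO_k}|u|^2dx$. All limits below are taken along this sequence. By Chebyshev's inequality, for each $m\in\{4n,2n,n\}$ there is an integer $k\in[m,2m)$ with
\begin{equation}\label{good}
\delta_k\le\frac{3Y_{2m}}m,\qquad A_k=o(n^\gamma).
\end{equation}
For such $k$, in both cases of \eqref{gamma},
\[
|M|A_k+|c|A_k^2=o(n^{4\gamma-1}).
\]
We use \eqref{good} three times.

For $m=4n$ we have $\delta_k=o(n^{2\gamma})$, so \eqref{SV} gives $Y_{4n}\le Y_k=o(n^{3\gamma})$.

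For $m=2n$ we then have $\delta_k=o(n^{3\gamma-1})$, so \eqref{SV} gives $Y_{2n}=o(n^{4\gamma-1})$.

For $m=n$ we finally obtain indices $k\to\infty$ with
\[
\delta_k=o(n^{4\gamma-2}),\qquad A_k=o(n^\gamma).
\]

\noindent{\bf The case $\Phi=0$.} Here $\delta_k=o(n^{-2/3})$ and $A_k=o(n^{1/3})$. The right side of \eqref{Mest} tends to zero, so $M=0$. Then \eqref{SV} shows that $Y_k\to0$.

\smallskip
\noindent{\bf The case $\Phi\ne0$.} Here $\delta_k\to0$. For $i=k$ and $i=-k-1$, \eqref{Mest} reads $|M-cIa_i|\le o(1)(1+|a_i|)$. Since $c\ne0$, both $a_k$ and $a_{-k-1}$ are bounded and converge to $M/(cI)$. By \eqref{Eest}, both $E_k$ and $E_{-k-1}$ converge to $M^2/(2cI)$. Then \eqref{YE} shows that $Y_k\to0$.

\smallskip
As $Y_k$ is nondecreasing, $\mS u\equiv0$ in either case. So $u$ is a rigid motion, and it has the form \eqref{hel} by Lemma \ref{Lkorn}. \qed

\section{Proof of Theorem \ref{T2}}\label{S3}

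By the reflection $z\mapsto-z$ we may assume $0\le c\le c_0$, where $c_0\le1$ is a small absolute constant chosen below; then $\Phi_0=\pi c_0$. We first bound the angular velocity in terms of the dissipation. We then solve problems in finite pipes, estimate the solutions independently of the length, and pass to the limit.

We use the regularity theory for the slip problem (see \cite{SS,BV,AACG}) in the following standard local form. Let $J$ be an open interval, and let $u\in H^1_{\rm loc}(\overline\Sigma\times J)$ be divergence free and tangent to the wall. Suppose $\int(2\mS u-u\otimes u):\na\vp\,dx=0$ for all smooth divergence-free $\vp$ which are tangent to the wall and compactly supported in $\overline\Sigma\times J$. Then $u$, with a suitable pressure, is a smooth solution of \eqref{NS}--\eqref{BC} with $\al=0$ in $\overline\Sigma\times J$.

\subsection{Bound of the angular velocity}

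\begin{lemma}\label{Lrot}
Let $u$ be a solution in $P$ as in Remark \ref{Rlocal}, with $|c|\le1$. If $k\ge0$ and $\D_{k+1}\subset P$, then
\begin{equation}\label{rot}
A_k^2\le3a_0^2+C\Big(\sqrt{(k+1)Y_{k+1}}+Y_{k+1}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $j<l$ be indices of slabs in $P$, and let $\chi(z)=\int_{-\infty}^z(\eta_j-\eta_l)$. The field
\[
\vp=\chi(z)(1-2r^2)\,\ez-\frac12\chi'(z)\,r(1-r^2)\,\er
\]
is smooth, divergence free and tangent to the wall. By \eqref{weak},
\begin{equation}\label{rot1}
\sum_{i=j}^l\int_{\mO_i}(2\mS u-u\otimes u):\na\vp\,dx=0 .
\end{equation}
On $\mO_i$ write $u=h_i+v$. Since $\bR\cdot\na\vp=\vp_r\et$, we have
\[
\int_\Sigma h_i\otimes h_i:\na\vp\,dx_h=\int_\Sigma\big(a_i^2r\vp_r+c^2\p_z\vp_z\big)dx_h=-\frac\pi{12}a_i^2\chi'(z).
\]
After integration in $z$ and summation over $i$, these terms give $\frac\pi{12}(a_l^2-a_j^2)$.

By Lemma \ref{Lkorn}, the terms containing $\mS u$ and $v\otimes v$ contribute at most $C(d_i+d_i^2)$ on $\mO_i$. The mixed term is $2v\cdot(\mS\vp)h_i$, and it contributes at most $C(1+|a_i|)d_i$. If $j<i<l$, then $\vp=(1-2r^2)\ez$ on $\mO_i$. There $(\mS\vp)\bR=0$, so the last bound improves to $Cd_i$. Hence \eqref{rot1} gives
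\[
|a_l^2-a_j^2|\le C\big(|a_j|d_j+|a_l|d_l\big)+C\sum_{i=j}^l(d_i+d_i^2)
\le\frac{a_j^2+a_l^2}2+C\sum_{i=j}^l(d_i+d_i^2).
\]
Apply this with $(j,l)=(-k-1,0)$ and, if $k\ge1$, with $(j,l)=(0,k)$. The Cauchy-Schwarz inequality then yields \eqref{rot}.
\end{proof}

\subsection{Solutions in finite pipes}

Let $P=\Sigma\times(\ell_-,\ell_+)$ with integers $\ell_\pm$, and let $\Sigma_\pm=\Sigma\times\{\ell_\pm\}$. Put
\[
\mathcal X=\{\vp\in H^1(P):\ \na\cdot\vp=0,\ \vp\cdot\n=0\text{ on all of }\p P\},\qquad a_\pm[\vp]=\frac1I\int_{\Sigma_\pm}\vp\cdot\bR\,dx_h .
\]
Given torques $\tau_\pm\in\R$, we look for $u=c\ez+w$, with $w\in\mathcal X$ axially symmetric, such that for all $\vp\in\mathcal X$
\begin{equation}\label{fin}
\int_P\big(2\mS w:\mS\vp+(u\cdot\na w)\cdot\vp\big)dx+c\int_{\Sigma_-}w\cdot\vp\,dx_h=\tau_-a_-[\vp]+\tau_+a_+[\vp].
\end{equation}

\begin{lemma}\label{Lfin}
Problem \eqref{fin} has a solution if $c>0$. If $c=0$, $\tau_-+\tau_+=0$ and $\mO_0\subset P$, it has a solution with $a_0=0$. In both cases $u$ is a solution as in Remark \ref{Rlocal}, with flux $\pi c$, and
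\begin{equation}\label{finid}
M=\tau_-,\qquad cI\,a_+[u]=\tau_-+\tau_+,\qquad 2\int_P|\mS u|^2dx\le\tau_-a_-[u]+\tau_+a_+[u].
\end{equation}
\end{lemma}

\begin{proof}
For $\vp=w$ the left side of \eqref{fin} equals
\begin{equation}\label{coer}
2\int_P|\mS w|^2dx+\frac c2\int_{\Sigma_-\cup\Sigma_+}|w|^2dx_h .
\end{equation}
The rigid motions in $\mathcal X$ are the multiples of $\bR$. As in Lemma \ref{Lkorn}, the form \eqref{coer} is therefore coercive on $\mathcal X$ if $c>0$. If $c=0$, it is coercive on $\mathcal X_0=\{\vp\in\mathcal X:\int_{\mO_0}\vp\cdot\bR\,dx=0\}$.

Apply the Galerkin method in the axially symmetric part of $\mathcal X$, respectively $\mathcal X_0$. Coercivity and Brouwer's theorem give approximate solutions bounded in $H^1(P)$. The compact embedding $H^1(P)\subset L^4(P)$ allows passage to the limit. For axially symmetric $w$, neither side of \eqref{fin} changes when $\vp$ is averaged over rotations about the axis. So the test fields need not be symmetric. When $c=0$, both sides of \eqref{fin} vanish for $\vp=\bR$, so the identity extends from $\mathcal X_0$ to $\mathcal X$. Smoothness follows from the regularity result quoted above.

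Now take $\vp=\chi(z)\bR$ with any smooth $\chi$. After integration by parts in the convection term, \eqref{fin} becomes
\[
M\big(\chi(\ell_-)-\chi(\ell_+)\big)+cI\,a_+[u]\,\chi(\ell_+)=\tau_-\chi(\ell_-)+\tau_+\chi(\ell_+).
\]
This proves the two equalities in \eqref{finid}. The inequality follows from \eqref{coer}.
\end{proof}

Put $\sigma=4\gamma-1$, so that $\sigma=1/3$ if $c=0$ and $\sigma=1$ if $c>0$.

\begin{lemma}\label{Lapp}
If $c_0$ is small enough, then for arbitrarily large integers $n$ there is an axially symmetric solution in $\D_n$, as in Remark \ref{Rlocal}, with flux $\pi c$ and
\[
|a_0|\le1,\qquad Y_n\le Cn^\sigma .
\]
If $c=0$, it has $M=1$. If $c>0$, it has $M=0$ and $|a_1|\ge1$.
\end{lemma}

\begin{proof}
{\bf The case $c=0$.} Use Lemma \ref{Lfin} with $P=\D_n$, $\tau_-=1$ and $\tau_+=-1$. Then $a_0=0$ and $M=1$. By Lemma \ref{Lkorn} and the trace inequality, $|a_\pm[u]|\le A_{n-1}+CY_n^{1/2}$. So \eqref{finid} and \eqref{rot} give
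\[
Y_n\le C\big((nY_n)^{1/4}+Y_n^{1/2}\big),
\]
and hence $Y_n\le Cn^{1/3}$.

\smallskip
{\bf The case $c>0$.} Given $\Lambda>1$, use Lemma \ref{Lfin} with $\tau_-=0$ and $\tau_+=cI\Lambda$, in a pipe whose length $L$ is chosen below. By \eqref{finid},
\[
M=0,\qquad a_+[u]=\Lambda,\qquad\int_P|\mS u|^2dx\le c\Lambda^2 .
\]
If $|a_k|>1$, then \eqref{Mest} gives $cI\le C(2+d_k)d_k$. Thus $d_k\ge\ve$ for some $\ve>0$ depending only on $c$. It follows that at most $c\Lambda^2/\ve^2$ slabs have $|a_k|>1$.

Choose $L>2(1+c\Lambda^2/\ve^2)$. Translate the pipe so that the rightmost slab with $|a_k|\le1$ becomes $\mO_0$, and let $n$ be the new value of $\ell_+$. Then $1\le n\le1+c\Lambda^2/\ve^2$, so $\D_n\subset P$. The trace inequality and \eqref{rot} give
\[
\Lambda^2\le C\big(1+\sqrt{nY_n}+Y_n\big).
\]
Since also $Y_n\le c\Lambda^2$, for small $c_0$ we obtain $Y_n\le Cn$ and $\Lambda^2\le Cn$. In particular $n\to\infty$ as $\Lambda\to\infty$. Once $n\ge2$, the choice of $\mO_0$ ensures $|a_1|>1$.
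\end{proof}

\subsection{End of the proof}

We claim that there are $K\ge1$ and $k_0\ge1$, independent of $n$, such that the solutions of Lemma \ref{Lapp} satisfy
\begin{equation}\label{back}
Y_k\le Kk^\sigma\qquad\text{for }k_0\le k\le n .
\end{equation}
For $K$ large this holds at $k=n$. Suppose that it holds at $k+1$ and fails at some $k\ge1$. Then
\[
\delta_k\le K\big((k+1)^\sigma-k^\sigma\big)\le Kk^{\sigma-1}.
\]
Since $(1+\sigma)/2=2\gamma$, estimate \eqref{rot} gives
\[
A_k^2\le C\big(K^{1/2}k^{2\gamma}+Kk^\sigma\big).
\]
Insert these bounds and $Y_k>Kk^\sigma$ into \eqref{SV}, and divide by $k^\sigma$. As $\sigma\le2\gamma$, the last term of \eqref{SV} contributes at most $CK^{3/2}k^{\gamma-1}$. With an absolute constant $C_1$, we obtain
\[
K\le\begin{cases}
C_1\big(K^{1/4}+K^{1/2}k^{-1/6}+K^{3/2}k^{-2/3}\big),&c=0,\\[1mm]
C_1\big(cK+K^{3/2}k^{-1/2}\big),&c>0.
\end{cases}
\]
Decrease $c_0$ so that $C_1c_0\le1/2$, and fix $K$ so large that also $C_1K^{1/4}\le K/2$. Then the last inequality is false for all $k\ge k_0$, where $k_0$ depends only on $K$. Backward induction proves \eqref{back}.

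By \eqref{back}, \eqref{rot} and the monotonicity of $Y_k$, we have $|a_k|+d_k\le C(1+|k|)^\gamma$ for all slabs in $\D_n$ when $n\ge k_0$. Lemma \ref{Lkorn} then gives
\[
\|u\|_{H^1(\mO_k)}\le C(1+|k|)^\gamma
\]
with $C$ independent of $n$. As $n\to\infty$, a subsequence converges weakly in $H^1(\D_Z)$ and strongly in $L^4(\D_Z)$ for every $Z$. The limit is an axially symmetric weak solution in $\D$, and so it is smooth. It has flux $\pi c$ and satisfies \eqref{exbound}.

The quantities $a_1$ and $M=\int_{\mO_0}\big(u_z\,u\cdot\bR-2(\mS u\,\ez)\cdot\bR\big)dx$ pass to the limit. Hence the limit has $M=1$ if $c=0$, while it has $M=0$ and $|a_1|\ge1$ if $c>0$. In both cases $M\ne cIa_1$, so it is not helical. \qed

\section{Proof of Theorem \ref{T3}}\label{S4}

In this section constants may depend on $\al$ and $\|u\|_{L^\infty}$. In cylindrical coordinates, \eqref{BC} reads (see \cite{LPY})
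\begin{equation}\label{BCcyl}
u_r=0,\qquad\p_ru_\theta=(1-\al)u_\theta,\qquad\p_ru_z=-\al u_z\qquad\text{at }r=1 .
\end{equation}
The following observation is used twice.

\begin{lemma}\label{Labs}
Suppose that $\int_{\D_Z}g^2dx\le CZ$ for $Z\ge1$, and that
\begin{equation}\label{abs}
\int_\D\chi g^2dx\le C\int_\D\big(|\chi'|+|\chi''|\big)g^2dx
\end{equation}
for all $0\le\chi=\chi(z)\in C_c^\infty(\R)$. Then $g=0$.
\end{lemma}

\begin{proof}
By truncation and dominated convergence, \eqref{abs} holds for $\chi=1/\cosh(\ve z)$. This weight satisfies $|\chi'|+|\chi''|\le(\ve+\ve^2)\chi$. Take $\ve$ small.
\end{proof}

\subsection{Proof of Part I: vanishing of $u_\theta$}

The smooth function $\Gamma=ru_\theta$ vanishes on the axis. By \eqref{NS} and \eqref{BCcyl},
\[
u\cdot\na\Gamma=\Delta\Gamma-\frac2r\p_r\Gamma\quad\text{in }\D,\qquad\p_r\Gamma=(2-\al)\Gamma\quad\text{on }\p\D .
\]
Let $F$ be smooth with $F(0)=0$, and let $0\le\chi\in C_c^\infty(\R)$. Testing with $\chi(z)F'(\Gamma)$ gives
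\begin{equation}\label{Fid}
\begin{split}
\int_\D\chi F''(\Gamma)|\na\Gamma|^2dx&+\int_{\p\D}\chi\big(2F(\Gamma)-(2-\al)\Gamma F'(\Gamma)\big)dS\\
&=\int_\D F(\Gamma)(\chi''+u_z\chi')\,dx .
\end{split}
\end{equation}
The term $2F(\Gamma)$ comes from the drift $\frac2r\p_r$. Since $\al>0$, we can fix $m\in(1,2]$ with $2-m(2-\al)>0$. Choose $F(t)=(t^2+\ve^2)^{m/2}-\ve^m$, and put $g_\ve=(\Gamma^2+\ve^2)^{m/4}$ and $g=|\Gamma|^{m/2}$. Then
\[
F''(\Gamma)|\na\Gamma|^2\ge m(m-1)(\Gamma^2+\ve^2)^{\frac m2-1}|\na\Gamma|^2\ge\frac{4(m-1)}m|\na g_\ve|^2 .
\]
As $\ve\to0$, the boundary integrand in \eqref{Fid} converges uniformly to $(2-m(2-\al))\chi g^2$. Hence
\[
\int_\D\chi|\na g_\ve|^2dx+\int_{\p\D}\chi g_\ve^2\,dS\le C\int_\D\big(|\chi'|+|\chi''|\big)g^2dx+o(1).
\]
By Friedrichs' inequality on $\Sigma$, the left side controls $\int_\D\chi g_\ve^2dx$. Letting $\ve\to0$ gives \eqref{abs}. Since $g$ is bounded, Lemma \ref{Labs} shows that $u_\theta\equiv0$. \qed

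\subsection{Proof of Part II}

Define
\[
\Omega=\frac{\p_zu_r-\p_ru_z}r,\qquad\psi=\frac1{r^2}\int_0^ru_z(s,z)\,s\,ds,\qquad\Delta_5=\p_r^2+\frac3r\p_r+\p_z^2 .
\]
The functions $\Omega$ and $\psi$ are smooth and even in $r$. They may therefore also be viewed as smooth functions on the cylinder $\{(y,z)\in\R^4\times\R:\ r=|y|\le1\}$, where $\Delta_5$ is the Laplacian. We have
\[
u_r=-r\p_z\psi,\qquad u_z=2\psi+r\p_r\psi,\qquad-\Delta_5\psi=\Omega .
\]
On the wall, $\psi=\Phi/(2\pi)$, and $\Omega=\al u_z$ by \eqref{BCcyl}.

Let $\Omega_P$ and $\psi_P$ be the same quantities for the flow \eqref{poi} with the same flux. Note that $\Omega_P$ is constant. The differences $W=\Omega-\Omega_P$ and $\vartheta=\psi-\psi_P$ satisfy
\begin{equation}\label{theta}
-\Delta_5\vartheta=W\quad\text{for }r<1,\qquad\vartheta=0,\quad\al\,\p_r\vartheta=W\quad\text{at }r=1 .
\end{equation}
Since there is no swirl, the vorticity equation becomes
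\begin{equation}\label{Weq}
u\cdot\na W=\Delta W+\frac2r\p_rW\quad\text{in }\D .
\end{equation}
As $u$ is bounded, so is $\vartheta$, and $\mu:=\sup_{\p\D}|W|$ is finite. We shall show that $\mu=0$.

\subsubsection{Uniform bound of $W$}

\begin{lemma}\label{LW}
We have $|W|\le\mu$ in $\D$.
\end{lemma}

\begin{proof}
Interior estimates for bounded solutions of \eqref{NS} (see \cite{Ga}) show that $\na^2u$ is bounded on $\{r\le1/2\}$. Since $\omega_\theta$ vanishes on the axis, $W$ is bounded there too. On $\{r\ge1/2\}$ we have $|W|\le C|\na u|+|\Omega_P|$. Lemma \ref{Lcacc} thus gives $\int_{\D_Z}W^2dx\le CZ$ for $Z\ge1$.

For either sign, let $g=(\pm W-\mu)_+$. This function is locally Lipschitz and vanishes on the wall. Testing \eqref{Weq} with $\pm\chi g$ gives
\[
\int_\D\chi|\na g|^2dx+2\pi\int_\R\chi\,g^2(0,z)\,dz=\frac12\int_\D g^2(\chi''+u_z\chi')\,dx .
\]
The Poincar\'e inequality on $\Sigma$ yields \eqref{abs}, and Lemma \ref{Labs} gives $g=0$.
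\end{proof}

\subsubsection{The case $\al<4$}

Consider the bounded functions
\[
\Theta_\pm=\frac\mu8(1-r^2)\pm\vartheta .
\]
They vanish at $r=1$, and $-\Delta_5\Theta_\pm=\mu\pm W\ge0$ by Lemma \ref{LW}. The function $H=z^2+\frac14(1-r^2)$ is nonnegative and satisfies $\Delta_5H=0$. Apply the minimum principle to $\Theta_\pm+\ve H$ on long finite cylinders, and let $\ve\to0$. This gives
\begin{equation}\label{pos}
\Theta_\pm\ge0 .
\end{equation}
Consequently, by \eqref{theta},
\begin{equation}\label{wall}
0\ge\p_r\Theta_\pm=-\frac\mu4\pm\frac W\al\qquad\text{at }r=1 .
\end{equation}
Taking the supremum over the wall, we get $\mu\le\frac\al4\mu$. So $\mu=0$ if $\al<4$.

\subsubsection{The case $\al=4$ and end of the proof}

Let $\al=4$. Choose a sign and points $z_n$ such that $\pm W(1,z_n)\to\mu$. With this sign, put
\[
\Theta_n(r,z)=\Theta_\pm(r,z+z_n),\qquad f_n(r,z)=\mu\pm W(r,z+z_n).
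\]
Then $-\Delta_5\Theta_n=f_n\in[0,2\mu]$. By \eqref{wall},
\begin{equation}\label{fn}
f_n=2\mu+4\p_r\Theta_n\quad\text{at }r=1,\qquad\p_r\Theta_n(1,0)\to0 .
\end{equation}
By the local $W^{2,q}$ estimates for the Dirichlet problem with $q>5$ (see \cite[Chapter 9]{GT}), a subsequence of $\Theta_n$ converges in $C^1$ on compact subsets of the closed five-dimensional cylinder. The limit $\Theta$ is nonnegative and superharmonic. It vanishes at $r=1$, and $\p_r\Theta(1,0)=0$. The strong minimum principle and Hopf's lemma force $\Theta\equiv0$.

It follows that $f_n\to0$ in distributions. Since $0\le f_n\le2\mu$, we get $f_n\to0$ in $L^1(\D_Z)$ for each $Z$. On the other hand, \eqref{fn} shows that $f_n\to2\mu$ locally uniformly on the wall.

Now $f_n$ solves \eqref{Weq} with the translated velocity $u_n=u(\cdot+z_n\ez)$. Take a smooth function $\xi(r,z)$, compactly supported in $(\frac12,1]\times\R$, with $\xi(1,z)=0$ and $\int_{\p\D}\p_r\xi\,dS=1$. Integration by parts gives
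\[
\int_\D f_n\Big(\Delta\xi-\frac2r\p_r\xi+u_n\cdot\na\xi\Big)dx=\int_{\p\D}f_n\,\p_r\xi\,dS .
\]
The left side tends to $0$, because the $u_n$ are uniformly bounded. The right side tends to $2\mu$.

Hence $\mu=0$ for all $0<\al\le4$. By \eqref{pos}, $\vartheta\equiv0$. Together with Part I, this shows that $u$ is the Poiseuille flow \eqref{poi}. \qed

\end{document}
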